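# Stable Rectangles and Many-Mode Patterns in the Complex Ginzburg-Landau Equation with Multi-Resonant Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small-amplitude patterns in an oscillatory medium forced near one, two, and three times its Hopf frequency. For the resulting constant-coefficient complex Ginzburg-Landau equation, third-order theory has found only stripes and hexagons to be stable. We prove that this restriction can be removed. If the dispersion coefficients $\alpha$ and $\beta$ nearly coincide, 2:1-forcing alone makes all planforms supported by a periodic domain attracting at the same parameter values. With additional 1:1- and 3:1-forcing the medium need not be tuned: whenever $\beta\ne0$ and $1+\alpha\beta\neq0$, squares, rectangles, and super-hexagons with arbitrarily many modes can be stabilized in periodic domains. If also $\beta(\beta-\alpha)>0$, rectangles with an angle below $60^\circ$ can be made linearly stable in the infinite plane, against perturbations of every wavevector.

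---

Periodic forcing offers unusually direct control over pattern formation. In Faraday waves, and in models of them, the forcing function can be designed to select superlattices and quasi-patterns [1,2]. We ask how much of this variety is accessible in a medium near a Hopf bifurcation to uniform oscillations, using only the simplest resonant forcing.

If the forcing has commensurate components near the 1:1-, 2:1-, and 3:1-resonances, the oscillation amplitude obeys [3,4]

$$A_t=(\mu+i\nu)A+(1+i\beta)\Delta A-(1+i\alpha)|A|^2A+\gamma\bar A+\eta\bar A^2+\zeta .\tag{1}$$

The coefficients $\alpha,\beta$ characterize the medium. The control parameters are the distance $\mu$ from the Hopf bifurcation, the detuning $\nu$, and the complex forcing amplitudes $\zeta,\gamma,\eta$. A phase rotation of $A$ can always make $\gamma$ real.

Conway and Riecke [4] analyzed (1) to third order for $\zeta=0$, building on the theory of Judd and Silber [5] for two-component systems. Small stable patterns require the quadratic coefficient of the amplitude equations to be small. The cross-coupling of non-resonant modes is then twice the self-coupling, which excludes squares and rectangles. The narrow window in which [5] allows super-hexagons is not reached for $\zeta=0$, so only stripes and hexagons remain. Patterns with four to six modes were later obtained by adding a further frequency, which makes (1) time-periodic [6,7]. Those results rest on numerically evaluated cubic coefficients and on simulations. Here and below a mode is a pair $\pm\mathbf k$.

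Two cases are left open in [4]: non-zero 1:1-forcing, and the vicinity of $\alpha=\beta$, where the self-coupling vanishes [8]. We show that in both cases (1) itself has stable small patterns with any number of modes. The dynamics can be brought close to a descent of $\|G\|^2$, where $G=0$ is a simpler pattern-forming equation. Every non-degenerate solution of $G=0$ is then stable, whatever its stability as a solution of the simpler equation. This effect of squaring is known from the functionalized Cahn-Hilliard energy [9] and from saddle-point searches [10]. What is new is that (1) realizes it, and the resulting statements (I)–(III) below.

**Amplitude Equations.** Complex conjugation reverses the signs of $\alpha$ and $\beta$, so we take $\beta>0$. We choose the unit of length such that the patterns have wavenumber 1. For functions with wavevectors in a lattice $\Gamma$, let $\langle\cdot\rangle$ be the spatial average and $\Pi$ the projection onto $\ker(\Delta+1)$.

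A steady pattern is called *stable in its periodic domain* if the eigenvalue 0 of the linearization is semisimple and due only to translations, and all other eigenvalues have $\operatorname{Re}\lambda<0$. Nearby solutions then converge exponentially to a translate [11]. It is called *stable in the plane* if, in addition, all Bloch perturbations $e^{\lambda t+i\mathbf K\cdot\mathbf x}U(\mathbf x)$ satisfy $\operatorname{Re}\lambda\le-C|\mathbf K|^2$ throughout the Brillouin zone. The letter $C$ denotes positive constants.

Put
$$n_r+in_i=n=\frac{1+i\alpha}{1+i\beta}=\frac{1+\alpha\beta+i(\alpha-\beta)}{1+\beta^2},$$
and assume $n_r\neq0$. Write $A=A_0+B$ with $A_0$ real, and choose $\zeta$ such that $A_0$ is a steady state. After rescaling time by $1+\beta^2$,

$$(1-i\beta)B_t=\Delta B+m_1B+m_2\bar B-nA_0(2|B|^2+B^2)+\eta'\bar B^2-n|B|^2B .$$

Here $\eta'=\eta/(1+i\beta)$, and

$$m_1=\frac{\mu+i\nu}{1+i\beta}-2nA_0^2,\qquad m_2=\frac{\gamma}{1+i\beta}-nA_0^2+2\eta'A_0 .$$

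Thus $A_0,\eta',m_1,m_2$ can be prescribed freely. For real $c,a,u,r$ and $\kappa>0$ we choose

$$A_0=-\frac{c}{2n_r},\quad \eta'=c+3nA_0,\quad m_1=a-\frac u2+\frac i2\Big(\kappa-\frac r\kappa\Big),\quad m_2=\frac u2-\frac i2\Big(\kappa+\frac r\kappa\Big).$$

With $B=p+iq$ and $\chi=n_i/n_r$ this gives, without approximation,

$$\begin{aligned}
p_t+\beta q_t&=(\Delta+a)p-\kappa q+c(p^2-4\chi pq+q^2)-(n_rp-n_iq)(p^2+q^2),\\
q_t-\beta p_t&=(\Delta+a-u)q-\frac r\kappa p+2c(pq+\chi q^2)-(n_ip+n_rq)(p^2+q^2),
\end{aligned}\tag{2}$$

$$\mu=a-\frac u2-\frac\beta2\Big(\kappa-\frac r\kappa\Big)+\frac{c^2}{2n_r^2}.\tag{3}$$

The 1:1-forcing is what allows the coefficient of $pq$ in the second equation to be $+2c$. For $A_0=0$ and $\eta'=c$ it would be $-2c$.

*2:1-forcing alone.* Let $\alpha=\beta$ and $c=r=0$, so that $n=1$ and $\eta=\zeta=0$. Let $\Gamma$ contain $N$ unit modes $\pm\mathbf k_j$. Fix $\kappa>2/\beta$ and set

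$$a=1+3\epsilon^2,\qquad a-u=1+\vartheta\epsilon^2,\qquad \vartheta=1-\frac1{2N}.\tag{4}$$

By (3), $\mu<0$ for small $\epsilon$. At $\epsilon=0$ the growth rates about $A=0$ solve

$$(1+\beta^2)\lambda^2+(\beta\kappa-2s)\lambda+s^2=0,\qquad s=1-|\mathbf k|^2 .$$

They have negative real parts, except for a simple root $\lambda=0$ at $s=0$ with eigenvector $(1,0)$. There is therefore an attracting center manifold [11], with coordinate $z=\Pi p$.

Let $\mathcal O_j$ denote terms of order $j$ in $(z,\epsilon)$. Since (2) is now odd, $p-z$, $q$, and $z_t$ are $\mathcal O_3$ on this manifold. Hence $q_t$ and $(p-z)_t$ are $\mathcal O_5$. The second equation of (2) then gives $z_t=\mathcal O_5$ and $q-\Pi q=\mathcal O_5$, and so $q_t=\mathcal O_7$. Projecting both equations yields

$$\kappa\Pi q=3\epsilon^2z-\Pi z^3+\mathcal O_5,\qquad -\beta z_t=\vartheta\epsilon^2\Pi q-\Pi(z^2\Pi q)+\mathcal O_7 .$$

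With $z=\epsilon Z$ and $T=\epsilon^4t/(3\beta\kappa)$ we obtain the quintic amplitude equation

$$Z_T=-\Big(g'(Z)-\frac3{2N}\Big)g(Z)+\mathcal O(\epsilon^2),\qquad g(Z)=3Z-\Pi Z^3 .\tag{5}$$

The remainder is small together with its derivatives. Apart from the shift $3/2N$, the leading part is the gradient flow of $\frac12\|g\|^2$.

*All three resonances.* For general $\alpha$ we rescale $p\to p/c$, $q\to q/(c\kappa)$, $t=\kappa T$, and put $\delta=1/\kappa$. We let $\kappa,c\to\infty$ such that $-\kappa n_i/c^2$ tends to a limit $e$. The choice $c=\kappa$ gives $e=0$ for every medium. For $\alpha<\beta$ the choice $c^2=\kappa|n_i|/e$ gives any $e>0$. Then (2) becomes

$$\begin{aligned}
\delta p_T+\beta\delta^2q_T&=G(p)-q+\dots,\qquad\quad G(p)\equiv\Delta p+ap+p^2,\\
\delta q_T-\beta p_T&=(\Delta+a-u+2p)q-rp+ep^3+\dots,
\end{aligned}\tag{6}$$

where the dots are polynomials in $(p,q)$ whose coefficients tend to zero. At $\delta=0$,

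$$\beta p_T=-(\Delta+a-u+2p)\,G(p)+rp-ep^3 .\tag{7}$$

Reductions to such generalized Swift-Hohenberg equations near a Lifshitz point are well known [12]. They are usually non-variational. With our choice of forcing, (7) is the gradient flow of

$$\Big\langle\tfrac12G(p)^2+u\big(\tfrac12|\nabla p|^2-\tfrac a2p^2-\tfrac13p^3\big)-\tfrac r2p^2+\tfrac e4p^4\Big\rangle .$$

Its linearization about a steady state $P$ is $-H/\beta$, where

$$H=L^2-uL+V,\qquad L=\Delta+a+2P,\qquad V=2Q+3eP^2-r,\qquad Q=G(P).\tag{8}$$

We write $L(\mathbf K)$ and $H(\mathbf K)$ for the Bloch operators, in which $\nabla$ is replaced by $\nabla+i\mathbf K$. The following property carries results from (7) back to (1).

**(P)** *Let $P$ be an even, doubly periodic steady state of (7), with $H\ge0$ and a two-dimensional kernel spanned by $\partial_xP,\partial_yP$. For large $\kappa$, (1) has a steady state $A=A_0+[P+o(1)]/c$ that is stable in its periodic domain. If $H(\mathbf K)\ge C|\mathbf K|^2$, it is stable in the plane. Both conclusions persist under small changes of all parameters of (1).*

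To prove this, write the eigenvalue problem of (6) as $\mathcal A(\mathbf K)U=\lambda\mathcal BU$. At $\delta=0$,

$$\mathcal A=\begin{pmatrix}L&-1\\V&L-u\end{pmatrix},\qquad\mathcal B=\begin{pmatrix}0&0\\-\beta&0\end{pmatrix}.$$

The kernel of $\mathcal A(0)$ consists of odd functions. The implicit function theorem in the space of even $H^2$-functions therefore continues $(P,Q)$ to small $\delta$.

We first exclude large eigenvalues with $\operatorname{Re}\lambda\ge0$. In Fourier space, with $w=|\mathbf k|^2+\delta\lambda$, the problem reads

$$wp+(1+\beta\delta^2\lambda)q=f_1,\qquad-\beta\lambda p+wq=f_2,$$

where $\|f_1\|\le C\|p\|+o(1)\|q\|$ and $\|f_2\|\le C(\|p\|+\|q\|)$. The determinant $D=w^2+\beta\lambda+\beta^2\delta^2\lambda^2$ satisfies $\operatorname{Re}(D/\lambda)\ge\beta$. Hence $|D|\ge\beta|\lambda|$ and $|w|^2\le2|D|+\delta^2|D|^2$. It follows that $w/D$ and $(1+\beta\delta^2\lambda)/D$ tend to zero, uniformly in $\mathbf k$, as $\delta+1/|\lambda|\to0$. Solving for $p$ and $q$ gives

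$$\|p\|\le o(1)(\|p\|+\|q\|),\qquad \|q\|\le C\|p\|+o(1)\|q\|,$$

so that $U=0$.

For bounded $\lambda$, consider $(\mathcal A-\mathcal B)^{-1}\mathcal B$, whose non-zero eigenvalues are $1/(\lambda-1)$. This operator is compact, analytic in $\mathbf K$, and norm-continuous in $\delta$. At $\delta=0$ it is block triangular with diagonal blocks $-\beta(H+\beta)^{-1}$ and $0$. The bounded eigenvalues thus converge, with multiplicities and uniformly in $\mathbf K$, to those of $-H(\mathbf K)/\beta$.

Only two eigenvalues near $\mathbf K=0$ remain to be controlled. Projecting their spectral subspace onto that at $\mathbf K=0$ represents them by an analytic $2\times2$ matrix $\Lambda_\delta(\mathbf K)$. Translation invariance gives $\Lambda_\delta(0)=0$, which proves the first claim. The inversion $\mathbf x\to-\mathbf x$ acts as $-1$ on both translation modes, so $\Lambda_\delta$ is even in $\mathbf K$. It is therefore a quadratic function of $\mathbf K$, continuous in $\delta$, plus a uniform $\mathcal O(|\mathbf K|^4)$ remainder. At $\delta=0$ the quadratic part has eigenvalues $\le-C|\mathbf K|^2$. By compactness of the set of directions, such a bound persists for the real parts. Finally, at fixed $\delta>0$ the same continuity argument applies to all parameters, with large eigenvalues excluded by parabolicity. This proves (P).

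**Pattern Selection.** We begin with 2:1-forcing alone. Write $Z=\sum_jZ_je^{i\mathbf k_j\cdot\mathbf x}+c.c.$ Four unit vectors add up to zero only in opposite pairs, so on every lattice

$$g_j=\Big(3-6\sum_l|Z_l|^2+3|Z_j|^2\Big)Z_j .$$

For any set $S$ of $m\geq1$ modes, $g$ vanishes on the torus on which $|Z_j|^2=1/(2m-1)$ for $j\in S$ and $Z_j=0$ otherwise. There the symmetric matrix $g'$ has the following eigenvalues $\varrho$:

| Perturbation | $\varrho$ |
|---|---|
| the $m$ phases | $0$ |
| overall amplitude | $-6$ |
| the $m-1$ relative amplitudes | $6/(2m-1)$ |
| modes outside $S$ | $-3/(2m-1)$ |

The positive eigenvalue is the usual instability to stripes. In (5), however, the growth rates are $-\varrho(\varrho-3/2N)$. Since $6/(2m-1)>3/2N$, they are negative for every $\varrho\neq0$.

Each torus is thus a normally attracting manifold of equilibria of the leading part of (5). Such a manifold persists under small smooth perturbations as an attracting invariant torus, and each nearby orbit approaches an orbit on it [13]. This covers the remainder in (5) and, at fixed $\epsilon$, small changes of all parameters.

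At the parameters (4) the motion on the torus can also be determined. The second equation of (2) reads

$$L_2q=q_t-\beta p_t,\qquad L_2=\Delta+1+\vartheta\epsilon^2-p^2-q^2 .$$

By the table, $g'-3/2N$ is invertible, and therefore $\epsilon^2L_2^{-1}\to3(g'-3/2N)^{-1}\Pi$ in norm. The limit equals $-2N$ on the phase modes. Because the velocity is tangent to the torus, $p_t$ is a phase mode up to a relative error $o(1)$, and $\|q_t\|=o(\|p_t\|)$. Thus $\epsilon^2q=2N\beta p_t+o(\|p_t\|)$, and the first equation of (2) becomes

$$\Delta p+ap-p^3=2N\beta\kappa\,\epsilon^{-2}\big(p_t+o(\|p_t\|)\big).$$

Consequently $\mathcal E=\langle\frac12|\nabla p|^2-\frac a2p^2+\frac14p^4\rangle$ satisfies $d\mathcal E/dt\le-\frac12\|\mathcal E'\|\,\|p_t\|$ on the torus, and $\mathcal E'$ vanishes there exactly at the steady states.

Near a critical point $p_*$ the Łojasiewicz-Simon inequality [14] gives $|\mathcal E-\mathcal E(p_*)|^{1-b}\le C\|\mathcal E'\|$ for some $b\in(0,\frac12]$. An orbit segment near $p_*$ on which $\mathcal E\ge\mathcal E(p_*)$ therefore has length at most $C[\mathcal E(p(0))-\mathcal E(p_*)]^b$. As in [14,15], every orbit on the torus converges, and the minimizers of $\mathcal E$ on the torus are Lyapunov stable. We have shown:

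**(I)** *Let $\beta\neq0$, and let a periodic domain support $N$ modes of wavenumber 1. For all small $\epsilon$ there is an open set of parameters, containing a point with $\alpha=\beta$, $\eta=\zeta=0$, $\mu<0$, on which (1) has $2^N-1$ coexisting attracting tori. There is one for each non-empty set $S$ of modes, and up to a constant phase factor it consists of the patterns*

$$A=\frac{2\epsilon}{\sqrt{2|S|-1}}\sum_{j\in S}\cos(\mathbf k_j\cdot\mathbf x+\varphi_j)+o(\epsilon).$$

*At that point every solution starting near a torus converges to a steady pattern, and each torus contains a Lyapunov-stable steady pattern.*

*Squares and rectangles in general media.* We now use (7). For $u=r=e=0$ every solution of $G(P)=0$ is steady, with $H=L^2$. By (P), an even solution yields a stable pattern as soon as $\ker L$ consists of the two translation modes.

Let $\Gamma$ be generated by unit vectors $\mathbf k_1,\mathbf k_2$ at an angle $0<\theta\le90^\circ$. We call $\theta$ *admissible* if $2\sin(\theta/2)$ is not the reciprocal of an integer. Since $|j\mathbf k_1+l\mathbf k_2|^2=(j+l)^2-4jl\sin^2(\theta/2)$, the only unit vectors in $\Gamma$ are then $\pm\mathbf k_1,\pm\mathbf k_2$.

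Eliminating the slaved modes from $G=0$ at second order gives

$$(a-1+\Omega_0|Z_1|^2+\Omega_1|Z_2|^2)Z_1=0$$

to cubic order, and likewise for $Z_2$. The coefficients are

$$\Omega_0=-4+\frac23=-\frac{10}3,\qquad\Omega_1=-4+\frac4{1+2\cos\theta}+\frac4{1-2\cos\theta}=-\frac{20}3-f,$$

$$f=\frac{32\sin^2\theta}{3(4\cos^2\theta-1)} .\tag{9}$$

In the subspace of even functions symmetric under $\mathbf k_1\leftrightarrow\mathbf k_2$, the implicit function theorem gives solutions

$$P=\epsilon p_1+\mathcal O(\epsilon^2),\qquad p_1=2\cos\mathbf k_1\cdot\mathbf x+2\cos\mathbf k_2\cdot\mathbf x,\qquad a=1+\mathcal O(\epsilon^2).$$

The two critical sine modes correspond to translations. On the two cosine modes $L$ reduces to $\epsilon^2\Omega+o(\epsilon^2)$, with

$$\Omega=2\begin{pmatrix}\Omega_0&\Omega_1\\\Omega_1&\Omega_0\end{pmatrix}.$$

We have $f>0$ for $\theta<60^\circ$ and $f\le-32/3$ for $\theta>60^\circ$. In both cases $|\Omega_1|>|\Omega_0|$. Hence $\Omega$ is invertible, and $\ker L$ is as required.

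*Super-hexagons with many modes.* Identify wavevectors with complex numbers, and put $\rho=e^{i\pi/3}$ and $\xi=2+\rho$. In the ring $\mathbb Z[\rho]$, $\xi$ and $\bar\xi$ are non-associate primes with $\xi\bar\xi=7$. By unique factorization, the unit vectors of $\Gamma=7^{-(M-1)/2}\mathbb Z[\rho]$ are

$$7^{-(M-1)/2}\rho^l\xi^j\bar\xi^{M-1-j},\qquad l=0,\dots,5,\quad j=0,\dots,M-1 .$$

They form $M$ hexagons, labeled by $j$.

The Lyapunov-Schmidt reduction of $\langle\frac12p(\Delta+a)p+\frac13p^3\rangle$ is the analytic function

$$\Phi=(a-1)\sum_{3M\text{ modes}}|Z|^2+2\sum_{\text{hexagons}}(Z_1Z_2Z_3+c.c.)+\mathcal O(|Z|^4).$$

Its critical points solve $G=0$, and the kernel of its Hessian corresponds to $\ker L$. For $a=1-2\epsilon$ the cubic truncation has a critical point with all $Z=\epsilon$. For real perturbations its Hessian has the eigenvalues $4\epsilon,-8\epsilon,-8\epsilon$ in each hexagon. It therefore continues to an even solution with real amplitudes $\epsilon+\mathcal O(\epsilon^2)$.

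The phases decouple from the moduli in the Hessian. As phase coordinates we use the $M$ triad phases $\arg Z_1Z_2Z_3$ and independent displacements $\mathbf X_j$ of the hexagons. The triad phases contribute a non-degenerate block of size $\epsilon^3$. The displacements are fixed only by higher resonances, as is known for $M=2$ [16].

Consider a monomial in $\Phi$, and let $w_j$ be the sum of the $\rho^l$ over its factors from hexagon $j$. Translation invariance requires $\sum_jw_j\xi^j\bar\xi^{M-1-j}=0$. If all $w_j$ vanish, the monomial does not depend on the displacements. Otherwise the first non-zero $w_j$ is divisible by $\xi$, and the last one, $w_{j'}$, by $\bar\xi$. Each has modulus at least $\sqrt7>2$ and so requires at least three factors. The degree is thus at least six.

In degree six, $w_j$ and $w_{j'}$ use up all factors and have modulus $\sqrt7$. The relation then makes $w_j$ divisible by $\xi^{j'-j}$, so $j'=j+1$. The decomposition of each into three sixth roots of unity is unique. Every pair of neighboring hexagons therefore contributes six monomials. Up to rotation, and in units in which the critical circle is $|\mathbf k|^2=7$, they equal $Z_{v_1}^2Z_{v_2}Z_{v_3}^2Z_{v_4}$ with

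$$v_1=\xi,\qquad v_2=\bar\rho\xi,\qquad v_3=-\bar\xi,\qquad v_4=-\rho\bar\xi .$$

Let $b_6$ be their common coefficient at $a=1$. Solving for the slaved modes by iteration gives the usual tree expansion

$$b_6=4\cdot7^3\sum_{\text{trees}}\ \prod_{\text{3 inner edges}}\frac1{|\mathbf k|^2-7}.$$

The sum runs over the trivalent trees with six labeled leaves $v_1,v_1,v_2,v_3,v_3,v_4$. On an inner edge, $\mathbf k$ is the sum of the leaves on one side. The possible values are:

| $\mathbf k$ (up to sign) | $\lvert\mathbf k\rvert^2$ |
|---|---|
| $2v_1,\ 2v_3$ | $28$ |
| $v_1+v_2,\ v_3+v_4$ | $21$ |
| $2v_1+v_2$ | $49$ |
| $v_1+v_3,\ v_1+v_4,\ v_2+v_3,\ v_2+v_4$ | $3,\ 1,\ 1,\ 12$ |
| $2v_1+v_3,\ 2v_1+v_4,\ v_1+v_2+v_3,\ v_1+v_2+v_4$ | $13,\ 9,\ 4,\ 13$ |

Only the first three rows give denominators divisible by 7, and none is divisible by 49. Exactly nine trees use only these rows, namely those whose middle edge carries $2v_1+v_2$. They add up to

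$$\frac1{42}\Big(\frac1{21}+\frac2{14}\Big)^2=\frac8{21^3}.$$

All other terms have at most $7^2$ in the denominator and cannot cancel this. Hence $b_6\ne0$.

The displacement block of the Hessian is thus

$$-21\,b_6\,\epsilon^6\sum_j|\mathbf X_{j+1}-\mathbf X_j|^2+\mathcal O(\epsilon^7).$$

Its coupling to the triad phases is $\mathcal O(\epsilon^6)$, so eliminating these changes it only by $\mathcal O(\epsilon^9)$. The kernel consists of the common translations alone. Applying (P), we obtain:

**(II)** *Let $\beta\ne0$ and $1+\alpha\beta\neq0$. Consider squares, rectangles with any admissible angle, or super-hexagons with $3M$ modes for any $M\geq2$. For each of these planforms and all small $\epsilon$, there is an open set of control parameters on which (1) has a steady pattern of this form that is stable in its periodic domain. Its primary modes have amplitude $\epsilon[1+o(1)]/c$.*

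*Rectangles in the infinite plane.* For $u=r=e=0$ the operator $H(\mathbf K)=L(\mathbf K)^2$ is marginal wherever $L(\mathbf K)$ is singular. To obtain stability in the plane we must lift this degeneracy. Let $\alpha<\beta$, let $\theta<60^\circ$ be admissible, so that $f>0$, and choose

$$u=\frac f2\epsilon^2,\qquad e=hu,\qquad h=\frac{10}9+\frac f6 .\tag{10}$$

Steady states solve

$$G(P)=Q,\qquad(\Delta+a-u+2P)Q=rP-eP^3 .$$

In the symmetric subspace used above we impose $\Pi P=\epsilon p_1$ and $\Pi Q=0$, and treat $a$ and $r$ as unknowns. After division by $\epsilon$, the linearization at $\epsilon=0$ is

$$(P',Q',a',r')\mapsto\big((\Delta+1)P'+a'p_1-Q',\ (\Delta+1)Q'-r'p_1\big),$$

which is invertible. We obtain a branch that is analytic in $\epsilon$. Since $\Pi p_1^3=9p_1$, the second equation gives $Q=\mathcal O(\epsilon^5)$ and $r=9e\epsilon^2+\mathcal O(\epsilon^5)$. The expansion of $P$ and the matrix $\Omega$ are unchanged, and

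$$V=3e\epsilon^2(p_1^2-3)+\mathcal O(\epsilon^5).\tag{11}$$

The projection $\Pi(p_1^2-3)\Pi$ vanishes on the sine modes. On the cosine modes it equals

$$W=\begin{pmatrix}2&4\\4&2\end{pmatrix},\qquad\text{and by (9) and (10)}\qquad\Omega+3hW=f\,\mathbb 1 .\tag{12}$$

We first treat small $\mathbf K$. There $L(\mathbf K)$ has four eigenvalues near zero, and the rest of its spectrum is bounded away from zero. We identify the corresponding subspace with $\ker(\Delta+1)$ by the canonical unitary map [17], which is analytic in $(\epsilon,\mathbf K)$ and respects inversion. Then $L(\mathbf K)$ becomes a Hermitian $4\times4$ matrix $\ell$.

On the complementary subspace $H$ is uniformly positive, and it couples to the four modes only through $V=\mathcal O(\epsilon^4)$. It therefore suffices to study the Schur complement

$$\hat H=\ell^2-u\ell+\hat V .$$

Write $z=(X,Y)$ for the cosine and sine components. Since $\Pi p_1\Pi=0$,

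$$\ell=2i\mathbf K\cdot\nabla-|\mathbf K|^2+\epsilon^2[\operatorname{diag}(\Omega,0)+o(1)],\qquad\hat V=3e\epsilon^2[\operatorname{diag}(W,0)+o(1)].\tag{13}$$

The brackets are analytic, and $o(1)$ refers to $(\epsilon,\mathbf K)\to0$. By inversion symmetry the diagonal blocks are even in $\mathbf K$ and the off-diagonal blocks are odd. At $\mathbf K=0$, the identity $L\nabla P=\nabla Q$ gives $\ell_{YY}=\mathcal O(\epsilon^4)$, and $H\nabla P=0$ gives $\hat H_{YY}=0$ exactly.

Completing a square, we have

$$\begin{aligned}\langle\hat Hz,z\rangle={}&|(\ell z)_X-uX|^2+u\langle(\ell_{XX}-u)X,X\rangle\\&+|(\ell z)_Y|^2-u\langle\ell_{YY}Y,Y\rangle+\langle\hat Vz,z\rangle .\end{aligned}$$

We drop the first term. Writing $\ell^0_{YY}$ for the value at $\mathbf K=0$, we bound the third by

$$|(\ell z)_Y|^2\ge|\ell_{YY}^0Y|^2-C\epsilon^4|Y|\big(|\mathbf K||X|+|\mathbf K|^2|Y|\big).$$

The $\mathbf K$-independent terms quadratic in $Y$ now add up to $\langle\hat H_{YY}(0)Y,Y\rangle=0$. By (12) and (13), the remaining leading terms are

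$$u\Big[\frac f2\epsilon^2|X|^2+|\mathbf K|^2\big(|Y|^2-|X|^2\big)\Big].$$

The errors are $o(\epsilon^4)|X|^2+\mathcal O(\epsilon^4)\big(|\mathbf K||X||Y|+|\mathbf K|^2|Y|^2\big)$, which is $u\cdot o\big(\epsilon^2|X|^2+|\mathbf K|^2|Y|^2\big)$. Hence, for small $\epsilon$ and $|\mathbf K|\le K_0$ with $K_0$ independent of $\epsilon$,

$$\langle\hat Hz,z\rangle\ge u\Big[\frac f3\epsilon^2|X|^2+|\mathbf K|^2\Big(\frac34|Y|^2-|X|^2\Big)\Big].\tag{14}$$

For $|\mathbf K|^2\le f\epsilon^2/6$ this shows that $\hat H\ge C_\epsilon|\mathbf K|^2$, and that the kernel at $\mathbf K=0$ consists only of the translation modes. For larger $\mathbf K$ it gives positivity whenever $|Y|^2\ge2|X|^2$.

In the remaining case let $|z|=1$, $|X|^2>\frac13$, and $f\epsilon^2/6<|\mathbf K|^2\le K_0^2$. Suppose that $\langle\hat Hz,z\rangle\le0$. Then $|\ell z|=\mathcal O(\epsilon^2)$, and by (13) the components $z_{\pm j}$ along $e^{\pm i\mathbf k_j\cdot\mathbf x}$ obey

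$$\big(\pm2\mathbf k_j\cdot\mathbf K+|\mathbf K|^2\big)z_{\pm j}=\mathcal O(\epsilon^2).$$

For at least one $j$ we have $|\mathbf k_j\cdot\mathbf K|\ge C|\mathbf K|$, so the two components of that mode are $\mathcal O(\epsilon)$. Therefore $\langle WX,X\rangle=2|X|^2+o(1)$. Using $\ell^2-u\ell\ge-u^2/4$, we find

$$\langle\hat Hz,z\rangle\ge u\epsilon^2\Big(2h-\frac f8+o(1)\Big)>0,$$

which is a contradiction once $\epsilon$ and $K_0$ are small enough.

Finally let $|\mathbf K|\ge K_0$. This range includes the cross-roll and hexagonal perturbations. We use

$$H=(L-u/2)^2+V-u^2/4 .$$

Suppose that $\langle H(\mathbf K)z,z\rangle\le0$ with $\|z\|=1$ along a sequence $\epsilon\to0$. Then $\|(L-u/2)z\|\to0$. By elliptic compactness, a subsequence of $e^{i\mathbf K\cdot\mathbf x}z$ converges to a finite sum $z_*$ of plane waves whose wavevectors have length 1 and lie outside $\Gamma$.

Every non-zero wavevector of $p_1^2$ is a sum of two of $\pm\mathbf k_1,\pm\mathbf k_2$. A non-zero vector is a sum of two unit vectors in at most one way, up to order. Hence $p_1^2$ couples no two distinct waves of $z_*$, and $\langle p_1^2|z_*|^2\rangle=\langle p_1^2\rangle=4$. By (11),

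$$\langle Hz,z\rangle\ge u\epsilon^2\Big(3h-\frac f8+o(1)\Big)>0,$$

again a contradiction.

Thus, for each small $\epsilon$, $H(\mathbf K)\ge C_\epsilon|\mathbf K|^2$ in the whole Brillouin zone, and (P) yields:

**(III)** *Let $\beta(\beta-\alpha)>0$ and $1+\alpha\beta\ne0$, and let $\theta<60^\circ$ be admissible. For all small $\epsilon$ there is an open set of control parameters on which (1) has a steady rectangle pattern, with two primary modes of amplitude $\epsilon[1+o(1)]/c$ at the angle $\theta$, that is stable in the plane.*

The hypotheses hold for the medium $\alpha=-1$, $\beta=3$ of [4], and for the Belousov-Zhabotinsky values $\alpha=-0.4$, $\beta=1.4$ used in [7].

In summary, the constant-coefficient equation (1) is not restricted to stripes and hexagons at small amplitude. Near $\alpha=\beta$ a single forcing frequency makes all planforms of a periodic domain attracting at once. With three frequencies, squares, rectangles, and super-hexagons with any number of hexagons can be stabilized in every medium with $\beta(1+\alpha\beta)\neq0$. For $\beta(\beta-\alpha)>0$, acute rectangles can be stabilized even against all side-band, cross-roll, and hexagonal perturbations in the plane. This is consistent with the third-order theory of [4,5], which describes vanishing amplitude at a fixed, non-zero cubic coefficient. Here that coefficient is made small along with the amplitude, by the medium in (I) and by the forcing in (II) and (III).

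The parameter regions are open, but we have not estimated their size, and they may be narrow. In (II) and (III) the wavelength is long on the scale set by the forcing. By (3), these two constructions generally lie above the Hopf bifurcation, with the patterns forming on a phase-locked uniform oscillation. They can be placed at $\mu<0$ when $\alpha$ is close enough to $\beta$: for (II) take $c=\kappa^{1/4}$ at $\alpha=\beta$ and use openness, and for (III) take $|n_i|<e\beta n_r^2$.

Statements (I) and (II) concern a fixed periodic domain and make no claim about side-band perturbations. Statement (III) concerns the linear spectrum in the plane; for the passage to nonlinear stability see [18]. Whether (1) also has small squares or superlattices that are stable in the plane remains open.
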